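# Energy Switching between Multimode Dromions and the Limits of the Firewall in the n-Component Long Wave Short Wave Resonance Interaction Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the multimode dromions of the $n$-component long wave short wave resonance interaction (LSRI) equation collide. Every regular short wave of finite energy which travels over $N$ line solitons with distinct velocities splits, as $t\to\pm\infty$, into at most $N$ dromions and radiation. The outgoing state is obtained from the incoming one by reversing a triangular factorization. For dromions of arbitrary profile and polarization, this law is a product of explicit two-body Yang–Baxter maps. It shows that the firewall between the modes, known for separable solutions, does not protect individual dromions: one which enters in a single mode can leave almost entirely in another. We find the largest possible switched energy in closed form. The bound holds for any number of modes and dromions, with or without radiation, and two dromions attain it.

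## I. Introduction

A vector soliton of the Manakov model [1] can leave a collision with its energy distributed differently among the components [2], although the total energy of each component is conserved. This switching is described by an explicit map of the polarization vectors. A collision of many solitons factorizes into two-body collisions which obey the Yang–Baxter equation [3].

In two space dimensions the corresponding localized objects are dromions [4]. For the Davey–Stewartson I equation, Fokas and Santini explained by inverse scattering how localized data decompose into dromions and how these exchange energy [5]. Fokas applied the same method to an equation equivalent to the one-component case of the system studied below [6]. Gilson and Macfarlane constructed matrix dromions [7].

The two themes meet in the two-component LSRI equation [8], whose line solitons switch energy as Manakov solitons do [9]. Radha, Senthil Kumar, Lakshmanan and Gilson [10] found separable solutions describing multimode dromions. For their choice of the arbitrary functions, these collide inelastically inside each mode while a "firewall" prevents switching. They proposed the $n$-component case as a further problem. Since then, nonseparable solutions containing an arbitrary matrix function have been constructed [11]. Separable collisions have also been studied further in [12], where the word firewall denotes a different effect, an apparent reflection. To our knowledge, neither a general collision law for multimode dromions nor a bound on their switching has been given.

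Here we obtain both, for every $n$ and without an ansatz for the short wave. The results are the resolution into dromions (18), the collision law (20) and (23), and the sharp bounds (30)–(32).

We study the system

$$
i(S_t+S_y)-S_{xx}+LS=0,\qquad L_t=2(|S|^2)_x, \tag{1}
$$

where $S=(S^{(1)},\dots,S^{(n)})$ is the row of short waves and $L$ is the real long wave. In the variables $x$, $y$ and $\tau=t-y$ it reads

$$
iS_y-S_{xx}+LS=0,\qquad L=L_0(x,y)+2\int_{-\infty}^{\tau}(|S|^2)_x\,d\sigma . \tag{2}
$$

The incoming long wave $L_0$ is assumed smooth and bounded with all its derivatives. A prime denotes $\partial_\tau$. The norms of $L^2(dx)$ and $H^k(dx)$ are $\|\cdot\|$ and $\|\cdot\|_k$.

We call a function *regular* if, for every $k$, it is continuous in $(y,\tau)$ with values in $H^k$, and its $H^k$ norm, maximized over any bounded interval of $y$, is square integrable in $\tau$. No smallness is required. If $S$ is a regular solution, then $S_y$ is regular too.

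Since $L$ is real, $\|S^{(\mu)}\|$ does not depend on $y$. The total energy $\iint|S^{(\mu)}|^2dx\,dy$ of each mode is therefore always conserved, as in the Manakov model. The question of switching concerns the individual dromions.

## II. Linearizing Transformation

We use a Volterra operator form of the inverse scattering map of [5,6], combined with the Lax structure of (1), which goes back to Mel'nikov [13]. For triangular factorization in general, see [14].

Let $X$ be an ordered measure space made of finitely many intervals and unit point masses. For rows $a,b\in L^2(X)^n$ define

$$
(V[a,b]g)(x)=a(x)\int_{\tilde x>x}b(\tilde x)^\dagger g(\tilde x)\,d\tilde x,\qquad V[a]=V[a,a], \tag{3}
$$

where a point mass at $\tilde x=x$ is counted with weight $\tfrac12$. Then $\|V[a,b]\|\le\|a\|\|b\|$ and $V[a]+V[a]^\dagger=aa^\dagger$, with $a$ regarded as a map $\mathbb C^n\to L^2(X)$.

For $s\in L^2(\mathbb R_\tau;L^2(X)^n)$ put

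$$
T'=TV[s],\qquad T(-\infty)=1,\qquad \mathcal Ns=f=Ts . \tag{4}
$$

The operator $T$ is triangular and invertible. Since $(TT^\dagger)'=ff^\dagger$, we have

$$
TT^\dagger=A(\tau):=1+\int_{-\infty}^\tau ff^\dagger d\sigma . \tag{5}
$$

To recover $s=Rf$ from $f$, where $R=T^{-1}$, one solves

$$
R'=-V[Rf]R,\qquad R(-\infty)=1 . \tag{6}
$$

This equation is locally Lipschitz with integrable coefficients. Also $(R^\dagger R)'=-R^\dagger ss^\dagger R\le0$, so that $\|R\|\le1$. It therefore has a unique global solution, and $\mathcal N$ is a bijection. We shall need two further properties.

*Continuity.* Suppose that $\|f(\tau)\|,\|\tilde f(\tau)\|\le\rho(\tau)$ with $\rho\in L^2$. By (6),
$$\|(R-\tilde R)'\|\le2\rho\|f-\tilde f\|+3\rho^2\|R-\tilde R\|.$$
Gronwall's inequality gives

$$
\|s(\tau)-\tilde s(\tau)\|\le\|f(\tau)-\tilde f(\tau)\|+2e^{3\int\rho^2}\rho(\tau)\int\rho\,\|f-\tilde f\|\,d\sigma . \tag{7}
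$$

*Covariance.* Let $J$ be an isometry given by an order preserving embedding of $X$ into another such space, followed by multiplication by a phase. Then $V[Js]J=JV[s]$, so $J$ commutes with $\mathcal N$ and $\mathcal N^{-1}$. In particular, $s$ and $\mathcal Ns$ vanish for all $\tau$ on the same subsets of $X$.

We now take $X=\mathbb R_x$ and set $F=\mathcal NS$ at each $y$. The Leibniz rule and the Gagliardo–Nirenberg inequality give
$$\|V[S]g\|_k\le C_k\big(\|S\|_k\|S\|\|g\|+\|S\|^2\|g\|_k\big).$$
As $\|R\|\le1$, the right side of (6) has operator norm on $H^k$ at most $C\|F\|_k^2\|R\|_{H^k\to H^k}$. Hence (4) and (6) are globally solvable in bounded operators on every $H^k$, with differentiable dependence on $y$. It follows that $S$ and $S_y$ are regular if and only if $F$ and $F_y$ are.

For such an $S$, define $L$ by (2). Put $H=-\partial_x^2+L$, $V=V[S]$ and $\Theta=iS_y+HS$. Two integrations by parts yield

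$$
iV_y+[H,V]=2(|S|^2)_x+V[\Theta,S]-V[S,\Theta]. \tag{8}
$$

The operator $G=(TH-iT_y)T^{-1}$ satisfies
$$T\Theta=iF_y+GF,\qquad G'=T(L'-iV_y-[H,V])T^{-1},$$
and it tends to $H_0=-\partial_x^2+L_0$ as $\tau\to-\infty$. Using (8), we obtain

$$
T\Theta=iF_y+H_0F-\Big(\int_{-\infty}^\tau T\big(V[\Theta,S]-V[S,\Theta]\big)T^{-1}d\sigma\Big)F . \tag{9}
$$

If $\Theta=0$, then

$$
iF_y-F_{xx}+L_0F=0 . \tag{10}
$$

Conversely, (9) and (10) give $\|\Theta\|\le C\|F\|\int_{-\infty}^\tau\|S\|\|\Theta\|d\sigma$, so $\Theta=0$ by Gronwall's inequality.

Thus $\mathcal N$ maps the regular solutions of (2) bijectively onto those of (10). In particular, any Schwartz function can be prescribed for $S$ on the plane $y=0$.

## III. Resolution into Localized Solutions

Let $k_j=\kappa_j-iv_j/2$, with $\kappa_j>0$ and $v_1<\dots<v_N$. Let $E$ be the row with entries $e_j=\exp(k_jx-ik_j^2y+\theta_j)$, where the $\theta_j$ are constants. The long wave made of $N$ line solitons, parallel to the lines $x=v_jy$, is

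$$
L_N=-2(\ln\det M)_{xx},\qquad M=1+B,\qquad B=\int_{-\infty}^xE^\dagger E\,dx . \tag{11}
$$

We first solve (10) for $L_0=L_N$ by the binary Darboux transformation [15]. Set

$$
\Phi=EM^{-1},\qquad \mathcal Dg=g-\Phi I_g,\qquad I_g=\int_{-\infty}^xE^\dagger g\,dx . \tag{12}
$$

If $ig_y=g_{xx}$, then $(i\partial_y-\partial_x^2)I_g=-2E_x^\dagger g$. Likewise $(i\partial_y-\partial_x^2)M=-2E_x^\dagger E$. Since $L_N=-2(\Phi E^\dagger)_x$, it follows that $\Phi$ and $\mathcal Dg$ solve (10).

These solutions are complete. At fixed $y$, for $g\in C_c^\infty$, we have

$$
\Phi^\dagger\Phi=-(M^{-1})_x,\quad \Phi^\dagger\mathcal Dg=(M^{-1}I_g)_x,\quad |\mathcal Dg|^2=|g|^2-(I_g^\dagger M^{-1}I_g)_x .
$$

The matrix $M^{-1}$ goes from $1$ to $0$ as $x$ increases. So the $\Phi_j$ are orthonormal, and $\mathcal D$ is an isometry into their orthogonal complement. If $\psi$ is orthogonal to the range of $\mathcal D$, then $\psi=Eq$ with $q=\int_x^\infty\Phi^\dagger\psi\,dx$. This gives $(Mq)_x=0$, so $\psi$ is a combination of the $\Phi_j$. Every $L^2$ solution of (10) is therefore $\Phi c+\mathcal Dg$, with $c\in\mathbb C^N$ and $g$ a free wave.

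For the asymptotics, introduce the positive Cauchy matrix $C_{jl}=1/(\bar k_j+k_l)$ and $\Gamma=(C+\operatorname{diag}|e_j|^{-2})^{-1}$. Then

$$
\Phi_l\bar e_l=\sum_j\Gamma_{jl},\qquad \mathcal D=1-\sum_{j,l}\Gamma_{jl}\,(\partial_x+\bar k_l)^{-1}. \tag{13}
$$

We have $0<\Gamma\le C^{-1}$, and the derivatives of $\Gamma$ are polynomials in $\Gamma$. In particular $L_N$ is bounded with all its derivatives.

Let $y\to\pm\infty$ along $x=vy$, with $v$ different from all $v_j$. Then $\Gamma\to C_K^{-1}\oplus0$, where $C_K$ is the submatrix with indices in $K=K^\pm(v)=\{l:\pm(v-v_l)>0\}$. Comparison of zeros and poles shows that

$$
1-\sum_{j,l\in K}\frac{(C_K^{-1})_{jl}}{k+\bar k_l}=\prod_{l\in K}\frac{k-k_l}{k+\bar k_l}=:\chi_K(k). \tag{14}
$$

At bounded distance from $x=v_jy$, the index $j$ is retained in addition to $K=K^\pm(v_j)$. By Cauchy's determinant, the Schur complement of $C_K$ in $C_{K\cup\{j\}}$ is $|\chi_K(k_j)|^2/2\kappa_j$. Define real linear functions $\xi_j^\pm,\vartheta_j^\pm$ by
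$$\chi_K(k_j)e_j=\sqrt{2\kappa_j}\exp(\xi_j^\pm+i\vartheta_j^\pm),$$
so that $\xi_j^\pm=\kappa_j(x-v_jy)+\text{const}$. Then (13) gives
$$\Phi_j-\sqrt{\kappa_j/2}\,e^{i\vartheta_j^\pm}\operatorname{sech}\xi_j^\pm\to0$$
locally uniformly in $\xi_j^\pm$. Both functions have norm one, so the convergence holds in $L^2$.

A free wave satisfies $g=|y|^{-1/2}e^{-ix^2/4y\pm i\pi/4}g_0(x/y)+o(1)$ in $L^2$, where $g_0(v)=2^{-1/2}\hat g(-v/2)|_{y=0}$ [16]. If $g_0$ has compact support in an interval containing no $v_j$, then (13) and (14) show that $\mathcal D$ asymptotically multiplies $g_0$ by the unimodular factor $\chi_{K^\pm(v)}(-iv/2)$. Linearity and density extend this to all $g_0$. Therefore

$$
\Phi c+\mathcal Dg=\sum_j\sqrt{\tfrac{\kappa_j}2}\,e^{i\vartheta_j^\pm}\operatorname{sech}(\xi_j^\pm)\,c_j+|y|^{-1/2}e^{i\vartheta_0^\pm}g_0(x/y)+o(1), \tag{15}
$$

where $e^{i\vartheta_0^\pm}=e^{-ix^2/4y\pm i\pi/4}\chi_{K^\pm(x/y)}(-ix/2y)$. The same vector $(g_0,c)$ of $\mathcal H_\infty=L^2(\mathbb R_v)\oplus\mathbb C^N$ appears for both signs.

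More generally, let $L_0=L_N+p$ with $\int\sup_x|p|\,dy<\infty$. Then $(g_0,c)$ obeys a linear equation in $y$ whose generator is skew-adjoint and has integrable norm. Its limits at $y=\pm\infty$ exist and are related by a unitary operator $\Omega$, which is the identity if $p=0$. Applied to $F(\cdot,\cdot,\tau)$, this defines $f^\pm(\tau)\in\mathcal H_\infty^n$ with $f^+=\Omega f^-$ and $\|f^\pm(\tau)\|=\|F\|$.

We now return to the nonlinear problem. Regard $\mathcal H_\infty$ as $L^2$ of the velocity line with a point mass at each $v_j$. Let $\mathcal N_+$ be the map (4) for the order of increasing velocity, and $\mathcal N_-$ that for the opposite order. Define
$$s^\pm=(r^\pm,u_1^\pm,\dots,u_N^\pm)=\mathcal N_\pm^{-1}f^\pm,\qquad m_j^\pm(\tau)=\int_{-\infty}^\tau|u_j^\pm|^2d\sigma .$$
We fix one sign and omit it.

Let $X$ be the ordered velocity line in which each point mass is replaced by a copy of the line $\mathbb R_\xi$, with its usual order. Define $J_y:L^2(X)\to L^2(\mathbb R_x)$, of norm at most $\sqrt{N+1}$, by

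$$
J_y(g,h_1,\dots,h_N)=|y|^{-1/2}e^{i\vartheta_0}g(x/y)+\sum_j\sqrt{\kappa_j}\,e^{i\vartheta_j}h_j(\xi_j). \tag{16}
$$

Define also the isometry $\iota(\tau):\mathcal H_\infty\to L^2(X)$ by
$$\iota(g,c)=(g,c_1d_1,\dots,c_Nd_N),\qquad d_j=2^{-1/2}\operatorname{sech}(\xi-m_j/2),$$
and put $\iota_0=\iota(-\infty)$. Equation (15) says that $F-J_y\iota_0f\to0$ for each $\tau$.

The two identities
$$d_j'=\tfrac12|u_j|^2d_j\tanh(\xi-m_j/2),\qquad \int_\xi^\infty d_j^2\,d\xi=\tfrac12-\tfrac12\tanh(\xi-m_j/2)$$
give $\iota'+V_X[\iota s]\iota=\iota V[s]$. This is the origin of the weight $\frac12$ in (3). Hence $T_X\iota$ and $\iota_0T$ solve the same linear equation with the same value at $-\infty$, and

$$
\mathcal N_X(\iota s)=\iota_0f . \tag{17}
$$

Let $P_\varepsilon$ be the restriction to the part of $X$ where $|\xi|\le1/\varepsilon$ on the copies and $\min_j|v-v_j|\ge\varepsilon$ on the velocity line. For large $|y|$, the map $J_y$ is an order preserving isometry on this part. Covariance and (17) then give

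$$
S-J_y\iota s=\big[\mathcal N^{-1}F-\mathcal N^{-1}J_yP_\varepsilon\iota_0f\big]+J_y\big[\mathcal N_X^{-1}P_\varepsilon\iota_0f-\mathcal N_X^{-1}\iota_0f\big].
$$

Apply (7) to both brackets with $\rho=\|f(\tau)\|$. Let $|y|\to\infty$ and then $\varepsilon\to0$. It follows that $\|S-J_y\iota s\|\to0$ for each $\tau$. This norm is bounded by a constant times $\rho(\tau)$, so we may put $y=t-\tau$ and integrate its square over $\tau$ by dominated convergence. We have proved the following.

**Result 1.** *Let $L_0=L_N+p$ with $\int\sup_x|p|\,dy<\infty$. Every regular solution satisfies, in $L^2(dx\,dy)$ as $t\to\pm\infty$,*

$$
S=\sum_{j=1}^N\sqrt{\tfrac{\kappa_j}2}\,e^{i\vartheta_j^\pm}\operatorname{sech}\!\Big(\xi_j^\pm-\tfrac12m_j^\pm(\tau)\Big)u_j^\pm(\tau)+|y|^{-1/2}e^{i\vartheta_0^\pm}r^\pm(x/y,\tau)+o(1), \tag{18}
$$

*and the two asymptotic states are related by*

$$
s^+=\mathcal N_+^{-1}\,\Omega\,\mathcal N_-s^- . \tag{19}
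$$

The $j$th term is an exact multimode dromion, with long wave $-2\kappa_j^2\operatorname{sech}^2(\xi_j-m_j/2)$. It moves with velocity $(v_j,1)$ and carries the energy $\int|u_j^{(\mu)}|^2d\tau$ in mode $\mu$. Since $|u_j(\tau)|\le\|F\|\le C\|S(\cdot,0,\tau)\|$, it is exponentially localized in both directions whenever the data decay exponentially in $\tau$. The last term is dispersing radiation.

The same proof applies to data given at $t=0$. Suppose that $L=L_N+p$ and $S=S_0\in L^2(\mathbb R^2)$ there, and that the solution is continuous into every $H^k$ for $t\ge0$. Extend $S$ by zero to $t<0$. At $\tau=-y$ we then have $T=1$ and $T_y=V[S_0]$, so that $G=H_0-iV[S_0]$. The extra term in (10) has norm at most $\|S_0(\cdot,y)\|^2$, which is integrable. Hence $f^+$ exists, $\|F\|\le C\|S_0(\cdot,-\tau)\|$, and (18) holds as $t\to+\infty$.

## IV. Multimode Dromions and their Collisions

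From now on $L_0=L_N$, so that $f^+=f^-=f$. By (5), the operator $A(\tau)$ has the two opposite triangular factorizations $T_-T_-^\dagger=T_+T_+^\dagger$. The collision law (19) becomes

$$
s^+(\tau)=Q(\tau)s^-(\tau),\qquad Q=T_+^{-1}T_-\ \text{ unitary}. \tag{20}
$$

By covariance, $r^-=0$ if and only if $r^+=0$, and $u_j^-=0$ if and only if $u_j^+=0$. Thus dromions are never created or destroyed, and a collision of dromions alone emits no short wave radiation.

The solutions without radiation are explicit. For them $f$ is an $N\times n$ matrix, and

$$
S=E\,(A(\tau)+B)^{-1}f(\tau),\qquad L=-2\big(\ln\det(A(\tau)+B)\big)_{xx}. \tag{21}
$$

Indeed, $\Psi=E(A+B)^{-1}$ obeys $\int_x^\infty\Psi^\dagger\Psi\,dx=(A+B)^{-1}$. Hence $\Psi'+V[\Psi f]\Psi=0$, so $T\Psi=\Phi$ and $\mathcal N(\Psi f)=\Phi f$. The formula for $L$ follows from $|S|^2=-(\ln\det(A+B))_{x\tau}$.

Solutions of the type (21) occur in [11]. We now see that they exhaust the regular solutions without radiation. The choice $f=\mathcal N_-u^-$ realizes any continuous, square integrable incoming profiles.

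For $N=2$, write $u_j=u_j^-$. Equation (4) gives

$$
T_-=\begin{pmatrix}e^{m_1^-/2}&0\\0&e^{m_2^-/2}\end{pmatrix}\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad z'=\tfrac12\big(|u_1|^2-|u_2|^2\big)z+u_2u_1^\dagger,\quad z(-\infty)=0 . \tag{22}
$$

The unitary matrix $Q$ for which $T_-Q^\dagger$ is upper triangular with positive diagonal is
$$Q=(1+|z|^2)^{-1/2}\begin{pmatrix}1&-\bar z\\z&1\end{pmatrix}.$$
Therefore

$$
u_1^+=\frac{u_1-\bar zu_2}{\sqrt{1+|z|^2}},\qquad u_2^+=\frac{u_2+zu_1}{\sqrt{1+|z|^2}} . \tag{23}
$$

The diagonal of $T_+$ gives

$$
m_1^+=m_1^--\ln(1+|z|^2),\qquad m_2^+=m_2^-+\ln(1+|z|^2). \tag{24}
$$

For general $N$, let the dromions stand in any order and exchange two neighbours. Since $T$ and $V$ are triangular, the $2\times2$ diagonal block of $T$ belonging to this pair obeys (22). Let $Q$ act on these two entries only. Then $TQ^\dagger$ is a factor of $A$ which is triangular for the new order and has positive diagonal. Such a factor is unique, so the exchange alters only these two profiles, and it does so by (23). The final profiles depend only on $f$ and on the final order.

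**Result 2.** *A collision of $N$ dromions with arbitrary profiles and polarizations is the product of $N(N-1)/2$ two-body collisions (22)–(23). The outcome does not depend on the sequence of exchanges, so the two-body map satisfies the Yang–Baxter equation.*

This map acts on whole pulses, whereas the maps of [3] act on polarization vectors. In this respect it resembles the path transformations obeying braid relations studied in [17].

## V. Switching of Energy and the Firewall

In the solutions of [10], $S$ is a scalar function times a vector depending on $\tau$ alone. All dromions then have the same polarization at each $\tau$, and (20) preserves this property. This accounts for the firewall. We now determine how much switching is possible in general.

Fix a velocity $v_*$ different from all $v_j$. It divides the dromions and the radiation into a *slow* group ($v<v_*$, index 1) and a *fast* group ($v>v_*$, index 2). Fix also a nonempty set $I$ of modes. Let $\alpha$ and $\beta$ be the incoming energies of the slow and fast groups in these modes, and put
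$$W=(e^\alpha-1)(1-e^{-\beta}).$$
We consider three cases.

(a) The set $I$ contains all the modes.

(b) The slow group enters only in the modes $I$, and the fast group brings the energy $\gamma$ in the other modes.

(c) The fast group enters only in the modes $I$, and the slow group brings the energy $\gamma$ in the other modes.

In (b) and (c), the *switched energy* $\Lambda$ is the energy which the group initially confined to $I$ carries away in the other modes. A firewall would mean $\Lambda=0$.

Let $\Delta$ be the total energy passed from the slow to the fast group, and $\Delta^I$ its part in the modes $I$. A subscript $\tau$ means that the energies are integrated only up to $\tau$.

Write $s^-=(s_1,s_2)$ and $V_i=V[s_i]$. In block form, (4) gives

$$
T_-=\begin{pmatrix}T_1&0\\T_2Z&T_2\end{pmatrix},\qquad Z'=ZV_1-V_2Z+s_2s_1^\dagger,\quad Z(-\infty)=0 . \tag{25}
$$

The operator $Z$ is Hilbert–Schmidt. We have $f_2=T_2(Zs_1+s_2)$ and $A_{22}=T_2(1+ZZ^\dagger)T_2^\dagger$. Since $T_+$ is triangular in the opposite sense,
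$$(s_2^+)^\dagger s_2^+=f_2^\dagger A_{22}^{-1}f_2=(Zs_1+s_2)^\dagger(1+ZZ^\dagger)^{-1}(Zs_1+s_2).$$

Let $w_i$ be the singular values of $Z$. Let $a_i$ and $b_i$ be the components of $s_1^{(\mu)}$ and $s_2^{(\mu)}$ along the corresponding right and left singular vectors. The fast group gains energy in mode $\mu$ at the rate

$$
\|s_2^{+(\mu)}\|^2-\|s_2^{(\mu)}\|^2=\sum_i\left[\frac{|w_ia_i+b_i|^2}{1+w_i^2}-|b_i|^2\right]. \tag{26}
$$

The slow group loses it at the same rate, because $Q$ is unitary. By (25), the sum of (26) over all modes equals $\operatorname{tr}[(1+ZZ^\dagger)^{-1}(ZZ^\dagger)']$. Hence

$$
\Delta_\tau=\ln\det(1+ZZ^\dagger)\ge\ln(1+\|Z\|^2)\ge0, \tag{27}
$$

where $\|Z\|$ is the operator norm.

We next bound $\|Z\|$. Fix $\tau$, and solve $\zeta'=-V_1\zeta$ and $\eta'=V_2^\dagger\eta$ backwards from unit vectors at $\tau$. By (25),
$$\langle\eta,Z\zeta\rangle(\tau)=\int_{-\infty}^\tau\langle s_2^\dagger\eta,s_1^\dagger\zeta\rangle_{\mathbb C^n}\,d\sigma .$$
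In all three cases only the parts $s_{1,I}$ and $s_{2,I}$ in the modes $I$ contribute.

From $(\|\zeta\|^2)'=-|s_1^\dagger\zeta|^2$ we get $\|\zeta(\sigma)\|^2\le e^{\alpha_\tau-\alpha_\sigma}$ in cases (a) and (b). So
$$\int_{-\infty}^\tau|s_{1,I}^\dagger\zeta|^2d\sigma\le e^{\alpha_\tau}-1 .$$
In case (c) both bounds acquire a factor $e^{\gamma_\tau}$.

For $\eta$, set $\ell(\sigma)=1-\int_\sigma^\tau|s_{2,I}^\dagger\eta|^2$. Since $(\|\eta\|^2)'=|s_2^\dagger\eta|^2$, we have $\|\eta\|^2\le\ell$. Thus $\ell'\le\|s_{2,I}\|^2\ell$, and $\ell(\tau)=1$ gives
$$\int_{-\infty}^\tau|s_{2,I}^\dagger\eta|^2d\sigma\le1-e^{-\beta_\tau}.$$
The Cauchy–Schwarz inequality now yields

$$
\|Z\|^2\le W_\tau\ \text{ in (a) and (b)},\qquad \|Z\|^2\le W_\tau e^{\gamma_\tau}\ \text{ in (c)}. \tag{28}
$$

Consider cases (a) and (b). Where $\beta_\tau=0$, we have $Z=0$ and (26) vanishes. Elsewhere put $\delta=1-e^{-\beta_\tau}$. For $w^2\le W_\tau$,

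$$
\frac{|wa+b|^2}{1+w^2}\le\frac{1+w^2/\delta}{1+w^2}\big(\delta|a|^2+|b|^2\big)\le\frac{e^{\alpha_\tau}}{1+W_\tau}\big(\delta|a|^2+|b|^2\big),
$$

because the middle fraction increases with $w^2$. Inserting this in (26) and summing over $\mu\in I$, we find

$$
(\Delta^I_\tau)'\le\frac{e^{\alpha_\tau}(1-e^{-\beta_\tau})\,\alpha_\tau'+(e^{\alpha_\tau}-1)e^{-\beta_\tau}\,\beta_\tau'}{1+W_\tau}=\big(\ln(1+W_\tau)\big)' . \tag{29}
$$

Thus $\Delta_\tau^I\le\ln(1+W)$ for all $\tau$.

For a mode outside $I$, either all $a_i$ or all $b_i$ vanish. In both cases (b) and (c), therefore, (26) gives
$$\Lambda_\tau'\le\gamma_\tau'\,\frac{\|Z\|^2}{1+\|Z\|^2}.$$
In case (c) we insert $\|Z\|^2\le We^{\gamma_\tau}$ and integrate.

In case (b) we have $\Delta_\tau=\Delta^I_\tau-\Lambda_\tau$. So (27) and (29) give $1+\|Z\|^2\le(1+W)e^{-\Lambda_\tau}$, and hence
$$\Big(e^{-\Lambda_\tau}-\frac1{1+W}\Big)'\ge-\gamma_\tau'\Big(e^{-\Lambda_\tau}-\frac1{1+W}\Big).$$
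Integration gives $e^{-\Lambda}\ge(1+We^{-\gamma})/(1+W)$. In summary,

$$
\text{(a)}\qquad 0\le\Delta\le\ln(1+W), \tag{30}
$$

$$
\text{(b)}\qquad \Lambda\le\ln\frac{1+W}{1+We^{-\gamma}},\qquad \Delta^I\le\ln(1+W), \tag{31}
$$

$$
\text{(c)}\qquad \Lambda\le\ln\frac{1+We^{\gamma}}{1+W}. \tag{32}
$$

It remains to show that these bounds are attained. Take $N=2$ and $v_1<v_*<v_2$. Choose a real $\omega\in C_c^\infty$ with $\int\omega^2d\tau=1$, and put
$$h=\int_{-\infty}^\tau\omega^2d\sigma,\qquad \lambda_1=\sqrt{e^\alpha-1},\qquad \lambda_2=\sqrt{e^\alpha(e^\beta-1)} .$$
In one mode of $I$, give the two dromions the incoming profiles

$$
u_1=\frac{\lambda_1\omega}{\sqrt{1+\lambda_1^2h}},\qquad u_2=\frac{\lambda_2\omega}{\sqrt{(1+\lambda_1^2h)\big(1+(\lambda_1^2+\lambda_2^2)h\big)}} . \tag{33}
$$

Their energies are $\alpha$ and $\beta$. Equation (22) is solved by
$$z=\frac{\lambda_1\lambda_2h}{\sqrt{1+(\lambda_1^2+\lambda_2^2)h}},$$
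which reaches $\sqrt W$ at $h=1$. By (24), the energy $\ln(1+W)$ is transferred in this mode.

Now add a smooth compactly supported pulse of energy $\gamma$ in a mode outside $I$, at values of $\tau$ beyond the support of $\omega$. Attach it to dromion 2 in case (b) and to dromion 1 in case (c). On its support, (22) gives $z^2=We^{-\gamma_\tau}$ and $z^2=We^{\gamma_\tau}$ respectively. By (23),
$$\Lambda=\int\frac{z^2}{1+z^2}\,d\gamma_\tau,$$
which is exactly the bound in (31) or (32). Sliding the pulse $u_2$ of (33) to earlier $\tau$ brings $\Delta$ and $\Lambda$ continuously to zero.

**Result 3.** *For every $n$ and $N$, every regular solution with incoming long wave $L_N$ obeys (30)–(32). For any prescribed energies $\alpha,\beta,\gamma$, two-dromion solutions attain these bounds. They also attain every smaller nonnegative value of $\Delta$ in case (a), and of $\Lambda$ in cases (b) and (c).*

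By (30), the net flow of energy is always from slower to faster waves. Moreover, a collision of dromions leaves all profiles unchanged if and only if $u_j^-(u_l^-)^\dagger\equiv0$ for $j\ne l$. This condition makes the matrices $V[s^-]$ for the two orders diagonal and equal. Conversely, unchanged profiles force $Z\equiv0$ for every $v_*$ by (27), and then $s_2s_1^\dagger\equiv0$ by (25).

In case (b) the slow group keeps at least the energy
$$\alpha-\ln(1+W)=-\ln\big[1-e^{-\beta}(1-e^{-\alpha})\big]$$
in its original modes. This is positive when $\alpha>0$, so its switching is never complete. However, it tends to zero as $\beta\to\infty$, and the attainable $\Lambda$ tends to $\alpha$ as $\beta,\gamma\to\infty$.

For example, take $n=2$, $\alpha=\ln2$ and $\beta=\gamma=\ln100$ in the solution just constructed. The slow dromion enters entirely in mode 1. It leaves with the energy $\ln(2/1.99)\approx0.005$ in mode 1 and $\ln(1.99/1.0099)\approx0.678$ in mode 2.

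## VI. Conclusion

We have shown that multimode dromions and radiation describe the long time behaviour of all regular solutions of the $n$-component LSRI equation over line solitons with distinct velocities. The dromions collide by an explicit Yang–Baxter map. The firewall holds for the total energy of each mode and for dromions with a common polarization. In general, individual dromions switch energy between the modes, and (31) and (32) give the exact limits for a group which enters with some modes empty.

The resolution (18) allows an integrable perturbation of the line solitons. The bounds assume unperturbed line solitons, since otherwise $\Omega$ already mixes the two groups linearly. Sharp bounds for each separate mode when both groups enter in all the modes remain open.
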